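\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper, top=1.1in, bottom=1.35in, left=1.35in, right=1.35in]{geometry}
\usepackage{enumitem}
\setlist{itemsep=2pt, topsep=2pt}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ceiling}[1]{\left\lceil#1\right\rceil}
\newcommand{\fw}[1]{\overrightarrow{#1}}
\newcommand{\bw}[1]{\overleftarrow{#1}}

\title{A short proof of the degree condition for\\ Hamiltonian cycles in $k$-partite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
DeBiasio, Krueger, Pritikin, and Thompson \cite{DKPT} found an asymptotically tight degree condition which forces a Hamiltonian cycle in a $k$-partite graph with given part sizes. Their proof uses the Hamiltonicity of robust expanders and a separate analysis of an extremal case. We give a short, self-contained proof by path rotations and counting. It applies to every $n\geq 3$, and it replaces the error term $\gamma n$ by $1$, which in general cannot be lowered to $0$.
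\end{abstract}

\section{Introduction}

Throughout, a $k$-partite graph on $n$ vertices has parts $V_1,\dots,V_k$ of sizes $n_1\geq\dots\geq n_k\geq 1$. For a set $S$ of vertices, $N(S)$ is the set of vertices with a neighbor in $S$, and $\delta(S)$ is the least degree of a vertex of $S$. A vertex $v$ \textbf{misses} $S$ if $v\notin N(S)$; here $v$ may itself belong to $S$.

Two classical theorems guarantee a Hamiltonian cycle from a bound on the minimum degree. By Dirac's theorem \cite{D}, minimum degree at least $n/2$ is enough for a graph on $n\geq 3$ vertices. By the theorem of Moon and Moser \cite{MM}, minimum degree greater than $t/2$ is enough for a bipartite graph with $t\geq 2$ vertices on each side. Chen, Faudree, Gould, Jacobson, and Lesniak \cite{CFGJL} extended both results to balanced $k$-partite graphs, and DeBiasio and Spanier \cite{DS} found the exact threshold in that setting.

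Parts of unequal sizes were treated by DeBiasio, Krueger, Pritikin, and Thompson \cite{DKPT}. Their threshold is defined from $n_1,\dots,n_k$ as follows.
\begin{itemize}
\item $\lambda$ is the least index with $n_1+\dots+n_\lambda\geq\ceiling{\frac{n+1}{2}}$.
\item $\mu$ is the least index with $n_1+\dots+n_\mu\geq\floor{\frac{n+1-n_\mu}{2}}+1$.
\item $f=\max_{i<\mu}\big(n_i+(n_1+\dots+n_i)\big)$, with $f=0$ if $\mu=1$.
\item $g=\ceiling{\frac{n+n_\mu}{2}}$.
\item $h_1=\ceiling{\frac n2}+n_\lambda$ and $h_2=\ceiling{\frac n2}+\floor{\frac1\lambda\ceiling{\frac{n+1}{2}}}$.
\item $\Phi=\max\{f,\,g,\,\min\{h_1,h_2\}\}$.
\end{itemize}

\begin{theorem}[DeBiasio, Krueger, Pritikin, Thompson {\cite[Theorem 1.3]{DKPT}}]\label{old}
For every $k\geq 2$ and $\gamma>0$ there is an $n_0$ with the following property. Every $k$-partite graph on $n\geq n_0$ vertices with $n_1\leq n/2$ and $\delta(V_i)\geq \Phi+\gamma n-n_i$ for all $i\in[k]$ is Hamiltonian.
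\end{theorem}

The proof in \cite{DKPT}, which is the only one we know of, shows that such a graph is either a robust expander or has a nearly independent set of about $n/2$ vertices. The first case is handled by the theorem of K\"uhn, Osthus, and Treglown \cite{KOT}, which was proved by the regularity method and later by absorption \cite{LP}. The second is handled by a balancing path and a degree sequence theorem of Berge. We need none of these tools, and we obtain a stronger statement.

\begin{theorem}\label{main}
Let $k\geq 2$ and $n\geq 3$. Every $k$-partite graph on $n$ vertices with $n_1\leq n/2$ and
\begin{equation}\label{degree}
\delta(V_i)\geq \Phi+1-n_i\quad\text{for all } i\in[k]
\end{equation}
is Hamiltonian.
\end{theorem}

Theorem \ref{old} follows with $n_0=\max\{3,\ceiling{1/\gamma}\}$, whatever the value of $k$.

The proof has three steps. In an edge-maximal counterexample, let $V_j$ be the last part which contains an endpoint of a Hamiltonian path. First we find a Hamiltonian path with both endpoints in $V_j$, and we apply Dirac's crossing argument to the vertices \emph{outside} $V_j$ only. Since $V_j$ is independent, the resulting cycle omits just one vertex $z$, and $z\in V_j$. Next we show that the vertices next to $N(z)$ on the cycle meet at least $\lambda$ parts, so that $V_j$ is small and $d(z)$ is large. Finally we count the non-neighbors of $\lambda$ of these vertices, taken from distinct parts. This leaves one situation, with $j=2$, which is an instance of Moon and Moser's theorem.

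Several ingredients are borrowed. The edge-maximal counterexample, the rotations, and the extremal choice of an endpoint are standard in proofs of the theorems of Dirac \cite{D}, Ore \cite{O}, and P\'osa \cite{P}. The sets $S$, $R$, and $S\cap R$ below, and the idea of counting the parts they meet, appear in the balanced case in \cite[Section 5]{DS}, which streamlines \cite{CFGJL}. Lemma \ref{hop} is a form of the first step of Woodall's hopping lemma \cite{W}. In \cite{DS} the cycle comes from the dominating cycle theorem of Nash-Williams \cite{NW}, which asks for minimum degree at least $(n+2)/3$. That bound need not hold here. Our first step replaces it, and also lets us choose the part containing $z$.

Section \ref{sec:rot} contains two statements about arbitrary graphs, and Section \ref{sec:proof} contains the proof of Theorem \ref{main}.

\subsection{Tightness and first observations}

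Problem 1.5 of \cite{DKPT} asks for the least $c=c(n_1,\dots,n_k)$ such that $\delta(V_i)\geq\Phi+c-n_i$ for all $i$ forces a Hamiltonian cycle. By \cite[Proposition 1.4]{DKPT}, $c=-1$ never suffices. So Theorem \ref{main} shows that the least such integer is $0$ or $1$. We do not decide between the two for every list of part sizes, but the value $1$ does occur. If $4$ divides $n$ and $n_1=n_2=n/2$, then $\Phi=3n/4$, and two disjoint copies of $K_{n/4,n/4}$ form a graph with all degrees equal to $\Phi-n/2$.

The following observation lists the properties of $\Phi$ that we use.

\begin{observation}\label{obs}
Let $G$ satisfy the hypotheses of Theorem \ref{main}, and put $m=n-\Phi-1$.
\begin{enumerate}
\item\label{o:miss} For all $i$ we have $\delta(V_i)\geq n-n_i-m$. Thus if $v\in V_i$ misses a set $M$, then $|M\setminus V_i|\leq m$.
\item\label{o:f} If $i<\mu$, then $\delta(V_i)>n_1+\dots+n_i$.
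\item\label{o:g} If $i\geq\mu$, then $n-n_i\geq 2m+2$ and $\delta(V_i)>m$.
\item\label{o:half} We have $\lambda\geq 2$, and a union of fewer than $\lambda$ parts has at most $n/2$ vertices.
\item\label{o:h} If $\delta(V_i)<n/2$ for some $i\geq\lambda$, then $m<\left(1-\frac1\lambda\right)\floor{\frac n2}$.
\end{enumerate}
\end{observation}

\begin{proof}
Item \ref{o:miss} restates \eqref{degree}, and \ref{o:f} follows from $\Phi\geq f$. For \ref{o:g}, the bound $\Phi\geq g$ gives $2m+2=2n-2\Phi\leq n-n_\mu\leq n-n_i$, and then $\delta(V_i)\geq m+2$ by \ref{o:miss}. Item \ref{o:half} follows from $n_1\leq n/2$ and the minimality of $\lambda$. In \ref{o:h}, condition \eqref{degree} gives $\Phi<n/2+n_i\leq h_1$, so $\Phi\geq h_2$. With $t=\floor{n/2}$, this says that $m\leq t-\floor{\frac{t+1}{\lambda}}-1<t-\frac t\lambda$.
\end{proof}

\section{Rotations and almost spanning cycles}\label{sec:rot}

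In this section $G$ is any non-Hamiltonian graph on $n\geq 3$ vertices. For a Hamiltonian path $P=v_1\dots v_n$, let
\[M(P)=\{v_{i+1}: v_i\in N(v_n)\}.\]

\begin{fact}\label{rotate}
Let $P$ be a Hamiltonian path from $x$ to $y$. Then $|M(P)|=d(y)$, and every vertex of $M(P)$ is joined to $x$ by a Hamiltonian path. In particular, $x$ misses $M(P)$.
\end{fact}

\begin{proof}
If $P=v_1\dots v_n$ and $v_i\in N(v_n)$, then $v_1\dots v_iv_nv_{n-1}\dots v_{i+1}$ is a Hamiltonian path. Its endpoints are non-adjacent because $G$ is not Hamiltonian.
\end{proof}

This fact already proves the two classical theorems quoted in the introduction, which are the only earlier results we apply. Indeed, an edge-maximal counterexample to either one has a Hamiltonian path $P$, say from $x$ to $y$. Since $x$ misses $M(P)\cup\{x\}$, we get $d(x)+d(y)\leq n-1$. In the bipartite case $M(P)$ lies on the side opposite to $x$, and we get $d(x)+d(y)\leq t$. Each bound contradicts the corresponding degree condition.

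Given an oriented cycle $C$, we denote the successor and predecessor of $v\in V(C)$ by $v^+$ and $v^-$, and we put $A^{\pm}=\{v^\pm:v\in A\}$ for $A\subseteq V(C)$. The paths which follow $C$ forwards and backwards from $u$ to $v$ are denoted by $u\fw{C}v$ and $u\bw{C}v$. Both consist of a single vertex when $u=v$.

\begin{lemma}\label{hop}
Let $z\in V(G)$ and let $C$ be an oriented Hamiltonian cycle of $G-z$. Put
\[S=N(z)^+,\qquad R=N(z)^-,\qquad Y=S\cap R,\qquad X=N(Y).\]
\begin{enumerate}
\item\label{h:z} The vertex $z$ misses $S\cup R$. Moreover, $X\subseteq V(C)$, $d(z)<n/2$, and $|Y|>3d(z)-n$.
\item\label{h:v} If $v\in V(C)$ and $v^+\in N(S)$, then $v$ misses a subset of $S\cup R\cup\{z\}$ of size $d(z)$, and $v$ misses $Y$.
\item\label{h:X} Every vertex of $S$ misses $X^+$. Moreover, $X\cap X^+=\emptyset$ and $|X|<n/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{h:z} No two neighbors of $z$ are consecutive on $C$, as otherwise we could insert $z$ between them. So $z$ misses $S\cup R$, and in particular $z\notin X$. Now $S$ and $R$ are subsets of size $d(z)$ of the set $V(C)\setminus N(z)$, which has size $n-1-d(z)$. This gives both inequalities.

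\ref{h:v} Let $s\in S$ be a neighbor of $v^+$, and consider the Hamiltonian path
\[P=v\bw{C}s\;v^+\fw{C}s^-\;z.\]
By Fact \ref{rotate}, $v$ misses the set $M(P)$, which has size $d(z)$. Apart from $v$, $v^+$, and $z$, every vertex is immediately preceded on $P$ by one of its two neighbors along $C$. The vertex $v^+$ is preceded by $s\notin N(z)$. Hence
\[Y\setminus\{v,v^+\}\subseteq M(P)\subseteq S\cup R\cup\{z\}.\]
Finally, the endpoints $v$ and $z$ of $P$ are non-adjacent, so $v^+\notin S$. Thus $Y\subseteq M(P)\cup\{v\}$, and $v$ misses $Y$.

\ref{h:X} By \ref{h:v}, if $v\in X$ then $v^+\notin N(S)$. So $X^+$ is disjoint from $N(S)$, which contains $X$. It follows that $2|X|\leq n-1$.
\end{proof}

\section{Endpoints and Hamiltonian cycles}\label{sec:proof}

Suppose that $G$ is a counterexample to Theorem \ref{main}, and let $m=n-\Phi-1$. Adding edges between distinct parts preserves the hypotheses, so we may assume that adding any further such edge creates a Hamiltonian cycle. Call a vertex an \textbf{end} if it is an endpoint of a Hamiltonian path of $G$. Then
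\begin{equation}\label{maximal}
\text{every vertex with a non-neighbor outside its own part is an end.}
\end{equation}
Since $n_1\leq n/2$, Dirac's theorem shows that $G$ is not complete $k$-partite. So ends exist, and we let $j$ be the largest index such that $V_j$ contains an end.

\subsection{A cycle which omits one vertex of a small part}

\begin{proposition}\label{cycle}
We have $j\geq\mu$, and $G-z$ is Hamiltonian for some $z\in V_j$.
\end{proposition}

\begin{proof}
Fix an end $x\in V_j$. Choose a Hamiltonian path $P$ from $x$ to a vertex $y\in V_i$ with $i$ as large as possible. Then $i\leq j$, and Fact \ref{rotate} gives
\[M(P)\subseteq V_1\cup\dots\cup V_i.\]
Hence $d(y)\leq n_1+\dots+n_i$, so $i\geq\mu$ by Observation \ref{obs}.\ref{o:f}. Therefore $|M(P)|=d(y)>m$ by Observation \ref{obs}.\ref{o:g}. Since $x$ misses $M(P)$, Observation \ref{obs}.\ref{o:miss} shows that $M(P)$ meets $V_j$. So $j=i\geq\mu$, and both $x$ and $y$ lie in $V_j$.

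Let $w_1,\dots,w_p$ be the vertices outside $V_j$, in their order on $P$. By Observation \ref{obs}.\ref{o:g} we have $p-1>2m$. At most $m$ indices $\ell\in[p-1]$ have $w_\ell\notin N(y)$, and at most $m$ have $w_{\ell+1}\notin N(x)$. So for some $\ell$, both $w_\ell y$ and $w_{\ell+1}x$ are edges. Follow $P$ from $x$ to $w_\ell$, move to $y$, follow $P$ backwards to $w_{\ell+1}$, and return to $x$. This cycle omits only the vertices strictly between $w_\ell$ and $w_{\ell+1}$ on $P$. They are consecutive on $P$ and lie in the independent set $V_j$, so there is at most one of them. As $G$ is not Hamiltonian, there is exactly one.
\end{proof}

Fix such a vertex $z$ and an oriented Hamiltonian cycle $C$ of $G-z$, and define $S$, $R$, $Y$, and $X$ as in Lemma \ref{hop}. Since $j\geq\mu$, we have $|S|=d(z)>m$.

\begin{proposition}\label{spread}
The set $S\cup R$ meets at least $\lambda$ parts, and $j\geq\lambda$.
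\end{proposition}

\begin{proof}
Let $A$ be the union of the parts which meet $S\cup R$. By Observation \ref{obs}.\ref{o:miss},
\begin{equation}\label{outside}
\text{no vertex outside $A$ misses a subset of $A$ of size $d(z)$.}
\end{equation}
In particular $z\in A$, because $z$ misses $S$.

Suppose that $A$ consists of fewer than $\lambda$ parts. By Observation \ref{obs}.\ref{o:half}, at least $n/2$ of the $n-1$ vertices of $C$ lie outside $A$, so there are consecutive vertices $v,v^+\notin A$. By \eqref{outside} we have $v^+\in N(S)$. Then by Lemma \ref{hop}.\ref{h:v}, $v$ misses a subset of $S\cup R\cup\{z\}\subseteq A$ of size $d(z)$, contrary to \eqref{outside}.

So $S\cup R$ meets at least $\lambda$ parts. Every $s\in S$ and every $r\in R$ is an end, as the paths $s\fw{C}s^-z$ and $r\bw{C}r^+z$ show. Hence $j\geq\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
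We have $j\geq\lambda$ by Proposition \ref{spread} and $d(z)<n/2$ by Lemma \ref{hop}.\ref{h:z}. So Observation \ref{obs}.\ref{o:h} gives
\begin{equation}\label{msmall}
m<\left(1-\frac1\lambda\right)\floor{\frac n2}.
\end{equation}
Together with Lemma \ref{hop}.\ref{h:z} and Observation \ref{obs}.\ref{o:miss}, this yields
\begin{equation}\label{Ylarge}
|Y|>3(n-n_j-m)-n>\frac n2+\frac{3n}{2\lambda}-3n_j.
\end{equation}
Let $Z=V(G)\setminus X$. Every vertex of $Y$ misses $Z$. By Lemma \ref{hop}.\ref{h:X},
\begin{equation}\label{Z}
X^+\subseteq Z,\qquad |X^+|+|Z|=n,\qquad |Z|>\frac n2.
\end{equation}

\textbf{Case 1} ($\lambda\geq 3$). By Observation \ref{obs}.\ref{o:half} we have $n_j\leq n_{\lambda-1}\leq\frac{n}{2(\lambda-1)}\leq\frac{3n}{4\lambda}$. So \eqref{Ylarge} gives
\[|Y|>\frac n2-n_j\geq\frac n2-n_{\lambda-1}\geq n_1+\dots+n_{\lambda-2}.\]
Hence we can choose $\lambda-1$ distinct parts $U_1,\dots,U_{\lambda-1}$ which meet $Y$. By Proposition \ref{spread}, some further part $U_\lambda$ meets $S\cup R$. Reversing $C$ exchanges $S$ and $R$ and preserves $Y$, $X$, and $Z$, so we may assume that $U_\lambda$ meets $S$.

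Now each of $U_1,\dots,U_{\lambda-1}$ contains a vertex which misses $Z$, and by Lemma \ref{hop}.\ref{h:X}, $U_\lambda$ contains a vertex which misses $X^+$. The sets $Z\cap U_1,\dots,Z\cap U_{\lambda-1}$ and $X^+\cap U_\lambda$ are disjoint subsets of $Z$. So Observation \ref{obs}.\ref{o:miss} and \eqref{Z} give
\begin{align*}
\lambda m\geq\sum_{i=1}^{\lambda-1}|Z\setminus U_i|+|X^+\setminus U_\lambda|
&\geq(\lambda-2)|Z|+|X^+|\\
&=(\lambda-3)|Z|+n\geq(\lambda-1)\frac n2,
\end{align*}
contrary to \eqref{msmall}.

\textbf{Case 2} ($\lambda=2$ and $n_j\leq n/3$). By \eqref{msmall} and \eqref{Ylarge} we have $|Y|>n/4>m$. If $Y$ lay in a single part, then every vertex outside that part would have a neighbor in $Y$, and we would have $|Z|\leq n_1\leq n/2$. So $Y$ meets two distinct parts $U_1$ and $U_2$, and
\[2m\geq|Z\setminus U_1|+|Z\setminus U_2|\geq|Z|>\frac n2,\]
contrary to \eqref{msmall}.

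\textbf{Case 3} ($\lambda=2$ and $n_j>n/3$). At most two parts have more than $n/3$ vertices, so $j=2$. By \eqref{maximal} and the choice of $j$, every vertex of $W=V(G)\setminus(V_1\cup V_2)$ is adjacent to all of $V_1\cup V_2$. Let $t=\floor{n/2}$, so that $t\geq n_1\geq n_2\geq 2$. Using vertices of $W$, extend $V_1$ and $V_2$ to disjoint sets $L_1$ and $L_2$ of size $t$.

Consider the bipartite subgraph of $G$ between $L_1$ and $L_2$. In it, the vertices of $V_1\cup V_2$ have degree at least $t-m>t/2$ by \eqref{msmall}, and the other vertices have degree at least $n_2>t/2$. By Moon and Moser's theorem, $G$ has a cycle with vertex set $L_1\cup L_2$. If $n$ is even, this cycle is Hamiltonian. If $n$ is odd, the one remaining vertex lies in $W$, so it has at least $n_1+n_2>t$ neighbors on this cycle of length $2t$. Two of them are consecutive, and we insert the vertex between them. Either way $G$ is Hamiltonian, a contradiction.
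\end{proof}

\end{document}
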